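\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{A Secant Line Yields the Entropy-Distortion Function\\ of the Sawbridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sawbridge is a benchmark for learned lossy compression because its optimal
one-shot entropy-distortion tradeoff is known exactly. The original derivation, due
to Wagner and Ball\'e, uses an approximation argument to reach a nonconvex
optimization problem, and then quotes a theorem of Gy\"orgy and Linder to solve it.
We give a self-contained proof of about one page, valid at every distortion level.
The distortion is bounded by a single integration. The optimization problem is solved
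by a term-by-term comparison, using only that the logarithm is increasing and concave.
\end{abstract}

\section{Introduction}

Lossy compressors built from neural networks are hard to assess on natural data,
where the best possible performance is unknown. This gives value to synthetic sources
whose limits can be computed exactly. One such source is the \emph{sawbridge}, a line
of unit slope interrupted by one downward jump at a random time. It appears under the
name Ramp in Donoho \emph{et al.}~\cite{DVDD}, who attribute it to Meyer. Wagner and
Ball\'e~\cite[Theorem~2]{WB} determined its entropy-distortion function and found
that trained networks attain it at the rates they tested. Bhadane
\emph{et al.}~\cite{BWB} later studied related sources with a circular structure, and
Zafari \emph{et al.}~\cite{ZZSJ} report that a standard network falls behind the
sawbridge optimum at higher rates.

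The proof in~\cite{WB} has two halves. The first shows that an encoder with output
probabilities $p_i$ has distortion at least $\frac16\sum_i p_i^2$. It treats
quantization cells that are finite unions of intervals, and reaches general cells by
approximation. The second half must minimize entropy under an upper bound on
$\sum_i p_i^2$. This is the harder half, since it asks for the minimum of a concave
function of infinitely many variables. It is delegated to the theorem of Gy\"orgy and
Linder~\cite{GL} on quantizing a uniform random variable, according to which the
minimizer has the form $(p,\ldots,p,q)$.

That minimizer has been found in several other ways. Harremo\"es and
Tops{\o}e~\cite{HT} determine the joint range of the entropy and $\sum_i p_i^2$, using
topological and convex-analytic methods; see Sakai and Iwata~\cite{SI} for other
power sums. Berry and Sanders~\cite{BS} take an extremal distribution on a finite
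alphabet and constrain each triple of its entries, through a case analysis of the
three-variable problem. C\^{\i}rtoaje's equal variable method~\cite{Ci} gives
conclusions of the same kind. Closest to our argument is that of
Brady~\cite[Secs.~3 and~5]{Br}, who compares an extremal vector directly with any
real vector having the same length and the same initial power sums. He observes that
the difference of their counting functions, being integer-valued, has few sign
changes. He then concludes with repeated use of the mean value theorem and an
integral representation of higher-order convex functions.

We prove the theorem of~\cite{WB} without using any of these results. For the first
half we keep the variance formula and the substitution of~\cite{WB}, but apply them
to an arbitrary cell at once, so that no approximation is needed. For the second half
we add a quadratic to $-x\ln x$ so that the sum has a local minimum at $p$ and a
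local maximum at the $(n+1)$st largest probability of the competing encoder, where
$n=\lfloor 1/p\rfloor$. The desired inequality then holds \emph{term by term}. We need
no existence result for minimizers, no optimality conditions, no representation
theorem, and no passage from finite to infinite alphabets. Subtracting an
interpolating line to obtain a prescribed sign pattern is a classical device
(cf.~Karlin and Novikoff~\cite{KN}), and the pattern used here is of the kind Brady
counts. Our contribution is the choice of interpolation points that reduces the whole
problem to three scalar comparisons.

Section~\ref{sec:source} recalls the source. Section~\ref{sec:optimal} states the
theorem and gives its entire proof. Section~\ref{sec:other}, which that proof does
not use, shows that the comparison works equally well for the more general costs
arising in scalar quantization.

\section{The Sawbridge}
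\label{sec:source}

\begin{definition}[\cite{DVDD,WB}]
Draw $U$ uniformly from $[0,1]$. The random element $X$ of $L^2[0,1]$ given by
\[
  X(t)=t-\1(U\le t),\qquad 0\le t\le 1,
\]
is called the \emph{sawbridge}.
\end{definition}

Integrating over $t$ recovers the jump time:
\begin{equation}
  U=\frac12+\int_0^1X(t)\,dt .
  \label{eq:recover}
\end{equation}
Any quantizer for $U$ can therefore be run by an encoder that observes $X$.

\section{Optimal Compression}
\label{sec:optimal}

We use the one-shot formulation of~\cite{WB}. We write $\log$ for the base-two
logarithm and $\ln$ for the natural one, with $0\log 0=0\ln 0=0$.

\begin{definition}
Any measurable $f:L^2[0,1]\to\mathbb N$ is called an \emph{encoder}. Its $i$th
\emph{cell} $A_i\subseteq[0,1]$ consists of the values of $U$ for which $f(X)=i$, and
$p_i=\Pr(U\in A_i)$. We set
\[
  H(f)=-\sum_i p_i\log p_i,\qquad
  D(f)=E\left[\int_0^1\bigl(X(t)-E[X(t)\mid f(X)]\bigr)^2\,dt\right].
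\]
The \emph{entropy-distortion function} is $H(\Delta)=\inf\{H(f):D(f)\le\Delta\}$.
\end{definition}

There may be infinitely many cells, and they need not be intervals.

\begin{theorem}[Wagner and Ball\'e~\cite{WB}]
\label{thm:main}
The function $H(\Delta)$ vanishes for $\Delta\ge1/6$. For $0<\Delta<1/6$, exactly one
$p\in(0,1)$ satisfies
\begin{equation}
  np^2+q^2=6\Delta,\qquad\text{where } n=\lfloor 1/p\rfloor \text{ and } q=1-np,
  \label{eq:p}
\end{equation}
and for this $p$,
\begin{equation}
  H(\Delta)=-np\log p-q\log q .
  \label{eq:H}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Distortion.} Fix an encoder and a cell with $p_i>0$, and let
\[
  F(t)=\Pr(U\le t\mid U\in A_i)=\frac1{p_i}\int_0^t\1(u\in A_i)\,du .
\]
Given $U\in A_i$, the variable $\1(U\le t)$ is Bernoulli with mean $F(t)$, so $X(t)$
has conditional variance $F(t)(1-F(t))$. The function $F$ is Lipschitz, and $p_iF'$
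is almost everywhere the indicator of $A_i$. The contribution of the cell to $D(f)$
is therefore
\begin{equation}
  p_i\int_0^1F(1-F)\,dt\;\ge\;p_i^2\int_0^1F(1-F)F'\,dt
  \;=\;p_i^2\left[\frac{F^2}{2}-\frac{F^3}{3}\right]_{t=0}^{t=1}
  \;=\;\frac{p_i^2}{6}.
  \label{eq:cell}
\end{equation}
If $A_i$ is an interval, then $F(1-F)$ vanishes outside it and equality holds. Thus
\begin{equation}
  D(f)\ge\frac16\sum_ip_i^2,\qquad\text{with equality when the cells are intervals.}
  \label{eq:D}
\end{equation}
In particular a constant encoder has distortion $1/6$, which settles the case
$\Delta\ge1/6$.

\medskip\noindent
\emph{Achievability.} Let $0<\Delta<1/6$. For each integer $n\ge1$, the polynomial
$p\mapsto np^2+(1-np)^2$ fixes $\frac1{n+1}$ and $\frac1n$, and its derivative
$2n((n+1)p-1)$ is positive between them. So it maps $(\frac1{n+1},\frac1n]$, the set
where $\lfloor1/p\rfloor=n$, bijectively onto itself. These intervals partition
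$(0,1]$ and the point $1$ is fixed, so \eqref{eq:p} has exactly one solution in
$(0,1)$. Using \eqref{eq:recover}, quantize $U$ into $n$ intervals of length $p$ and
one of length $q$. This encoder has the entropy in \eqref{eq:H}, and by \eqref{eq:D}
its distortion is $\Delta$.

\medskip\noindent
\emph{Converse.} Let $D(f)\le\Delta$. By \eqref{eq:D},
\begin{equation}
  \sum_ip_i^2\le np^2+q^2 .
  \label{eq:squares}
\end{equation}
List the positive probabilities as $p_1\ge p_2\ge\cdots$, appending zeros if there
are finitely many, and put $r=p_{n+1}$. Since $(n+1)p>1$, we have $0\le q<p$ and
$r\le\frac1{n+1}<p$.

If $r=0$, then $p_1+\cdots+p_n=1$, and \eqref{eq:squares} gives
\[
  \sum_{i=1}^n(p_i-p)^2=\sum_{i=1}^np_i^2-2p+np^2\le q^2-2pq\le0 .
\]
Hence $p_1=\cdots=p_n=p$ and $q=0$, so $H(f)$ equals the right side of \eqref{eq:H}.

If $r>0$, let $at+b$ be the secant line that meets $\ln t$ at $t=r$ and $t=p$. Its
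slope $a$ is positive. For $x\ge0$ define
\[
  g(x)=\int_0^x(at+b-\ln t)\,dt=-x\ln x+\frac a2x^2+(b+1)x .
\]
Since $\ln$ is strictly concave, it lies above the secant between $r$ and $p$ and
below it outside. So $g$ strictly increases on $[0,r]$, strictly decreases on
$[r,p]$, and strictly increases on $[p,\infty)$. It follows that
\begin{equation}
\begin{aligned}
  g(p_i)&\ge g(p) &\quad&\text{for } i\le n,
     &\quad&\text{since $p_i\ge r$ and $p$ minimizes $g$ on $[r,\infty)$;}\\
  g(p_i)&\ge g(q) &&\text{for } i=n+1,
     &&\text{since $p_i=r$ maximizes $g$ on $[0,p]$;}\\
  g(p_i)&\ge 0 &&\text{for } i>n+1,
     &&\text{since $p_i\le r$ and $g(0)=0$.}
\end{aligned}
\label{eq:three}
\end{equation}
Sum over $i$. The linear terms cancel, because $\sum_ip_i=1=np+q$, and we are left
with
\begin{equation}
  -\sum_ip_i\ln p_i\;\ge\;-np\ln p-q\ln q+\frac a2\Bigl(np^2+q^2-\sum_ip_i^2\Bigr),
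  \label{eq:final}
\end{equation}
where the left side may be $+\infty$. The last term is nonnegative by
\eqref{eq:squares}. Dividing by $\ln2$ gives $H(f)\ge-np\log p-q\log q$.
\end{proof}

The converse can be read as a Lagrangian argument. When $r>0$, \eqref{eq:D} and
\eqref{eq:final} give
\[
  H(f)+\lambda D(f)\ge H(\Delta)+\lambda\Delta,\qquad \lambda=3a/\ln2 .
\]
With one multiplier for all encoders, such an inequality could hold only where
$H(\cdot)$ touches its lower convex envelope, and $H(\cdot)$ is not
convex~\cite{WB}. Here the multiplier depends on the competing encoder through $r$,
which is why every value of $\Delta$ is within reach.

Tracking equality in the proof identifies all optimal encoders.

\begin{corollary}
Let $0<\Delta<1/6$. An encoder satisfies $D(f)\le\Delta$ and $H(f)=H(\Delta)$ if and
only if its cells are, up to null sets, $n$ intervals of length $p$ and one of
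length $q$.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{eq:D}. Conversely, the sorted probabilities of an
optimal encoder are $(p,\ldots,p,q,0,\ldots)$. We saw this for $r=0$. For $r>0$, every
comparison in \eqref{eq:three} must be an equality, and the strict monotonicity of $g$
on its three pieces gives the claim. Thus $\frac16\sum_ip_i^2=\Delta\ge D(f)$, so
\eqref{eq:cell} is an equality for each cell of positive probability. Such a cell
then contains almost every point of the interval $\{t:0<F(t)<1\}$. The rest of the
cell is null, since $F$ is constant on each side of that interval.
\end{proof}

\section{Other Distortion Measures}
\label{sec:other}

The brevity of the converse does not depend on the quadratic form of the constraint.
Suppose that a uniform variable on $[0,1]$ is quantized under an increasing loss
$\rho(|u-\hat u|)$, as in~\cite{GL}. An interval of length $x$, reproduced by its
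midpoint, contributes $\int_0^x\rho(t/2)\,dt$ to the distortion. The next statement
covers these costs whenever $\rho$ is nonnegative, continuous and strictly increasing
and $\rho(e^s)$ is convex, which includes every positive power. Results of this form
are known from~\cite{GL,BS}.

\begin{theorem}
Let $\psi:(0,1]\to[0,\infty)$ be continuous and strictly increasing, with $\psi(e^s)$
convex in $s$, and let $\Phi(x)=\int_0^x\psi(t)\,dt$. Fix $p\in(0,1)$ and put
$n=\lfloor1/p\rfloor$ and $q=1-np$. Every finite or countable probability vector with
$\sum_i\Phi(p_i)\le n\Phi(p)+\Phi(q)$ has entropy at least $-np\log p-q\log q$.
\end{theorem}

\begin{proof}
Sort the vector and put $r=p_{n+1}<p$, as before. If $r=0$, then
\[
  \sum_{i=1}^n\bigl[\Phi(p_i)-\Phi(p)-\psi(p)(p_i-p)\bigr]\le\Phi(q)-q\psi(p)\le0,
\]
and the strict convexity of $\Phi$ forces $p_1=\cdots=p_n=p$ and $q=0$. If $r>0$,
choose $a>0$ and $b$ so that $a\psi(t)+b-\ln t$ vanishes at $r$ and $p$. This
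expression is a convex function of $\ln t$, so it is nonpositive on $[r,p]$ and
nonnegative on the rest of $(0,1]$. Its integral $g(x)=-x\ln x+a\Phi(x)+(b+1)x$
therefore satisfies \eqref{eq:three}. Summing over $i$ and applying the constraint
gives the result.
\end{proof}

\end{document}
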